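\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Small subspaces of noncommutative $L_p$]{Small subspaces of noncommutative $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $2<p<\infty$. We prove that a separable subspace of an arbitrary noncommutative $L_p$-space either contains a complemented copy of $\ell_p(\ell_2)$, or embeds into the direct sum of $\ell_2$ and an $\ell_p$-sum of finite dimensional spaces. For hyperfinite algebras and free group factors, the finite dimensional spaces can be taken to be Schatten classes. This gives noncommutative versions of the theorems of Johnson and Odell and of Haydon, Odell and Schlumprecht.
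\end{abstract}

\maketitle

\section{Introduction}

Let $2<p<\infty$. For Banach spaces $F_n$, $n\geq1$, denote by $(\sum F_n)_p$ the space of sequences $(x_n)_{n\geq1}$, $x_n\in F_n$, with finite norm
$$\|(x_n)_{n\geq1}\|=\Big(\sum_{n\geq1}\|x_n\|^p\Big)^{1/p}.$$
When $F_n=\ell_2$ for all $n$, this space is $\ell_p(\ell_2)$. When $F_n$ is the Schatten class $S_p^n$ of $n\times n$ matrices, it is denoted by $K_p$.

Kadec and Pe{\l}czy\'nski \cite{KP} showed that an infinite dimensional subspace $X$ of $L_p(0,1)$ is isomorphic to $\ell_2$ or contains a copy of $\ell_p$. Two further theorems describe the small subspaces of $L_p(0,1)$.
\begin{enumerate}
\item If $X$ contains no copy of $\ell_2$, then $X$ embeds into $\ell_p$. This is due to Johnson and Odell \cite{JO1}; Kalton and Werner \cite{KW} made the embedding almost isometric.
\item If $X$ contains no copy of $\ell_p(\ell_2)$, then $X$ embeds into $\ell_p\oplus\ell_2$. This is due to Haydon, Odell and Schlumprecht \cite{HOS}, and it solved a problem from the 1970s.
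\end{enumerate}

The Kadec--Pe{\l}czy\'nski theorem holds in the space $L_p(\M)$ of every von Neumann algebra $\M$; see Sukochev \cite{Su} for finite algebras and Raynaud and Xu \cite{RX} for the general case. We address the question whether (1) and (2) have noncommutative counterparts as well. A subspace of the Schatten class $S_p$ without copies of $\ell_2$ is known to embed into $K_p$ (see \cite{AL}). To our knowledge, no version of (1) or (2) was available for any $\mathrm{II}_1$ factor, including the hyperfinite one. Our first theorem extends (2) to all von Neumann algebras.

\begin{theorem}\label{main-1}
Let $2<p<\infty$, let $\M$ be a von Neumann algebra, and let $X$ be a separable subspace of $L_p(\M)$. The following conditions are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $X$ contains no copy of $\ell_p(\ell_2)$.
\item $X$ contains no copy of $\ell_p(\ell_2)$ which is complemented in $L_p(\M)$.
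\item $X$ embeds into $(\sum F_n)_p\oplus\ell_2$ for some finite dimensional spaces $F_n$.
\item $X$ is isomorphic to a quotient of a subspace of a space as in {\rm (iii)}.
\end{enumerate}
If $X$ or $L_p(\M)$ has the approximation property, then the spaces $F_n$ in {\rm (iii)} can be chosen inside $L_p(\M)$. If, in addition, $\M$ is QWEP, then {\rm (i)--(iv)} hold if and only if $X$ embeds into $K_p\oplus\ell_2$.
\end{theorem}

Here QWEP means that $\M$ is a quotient of a $C^*$-algebra with the weak expectation property. The last assertion applies to every separable subspace of $L_p(\M)$ when $\M$ is hyperfinite, of any type, or is a free group factor (see Subsection \ref{sec-23}). For $\M=L_\infty(0,1)$ we recover (2), and also the theorem of \cite{JO2} on quotients of subspaces of $\ell_p\oplus\ell_2$.

The extension of (1) holds in almost isometric form.

\begin{theorem}\label{main-2}
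Let $p$, $\M$ and $X$ be as in Theorem \ref{main-1}. The following conditions are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $X$ contains no copy of $\ell_2$.
\item For every $\eps>0$ there are finite dimensional spaces $F_n$ such that $X$ is $(1+\eps)$-isomorphic to a subspace of $(\sum F_n)_p$.
\end{enumerate}
If $X$ or $L_p(\M)$ has the approximation property, then the spaces $F_n$ can be chosen inside $L_p(\M)$. If, in addition, $\M$ is QWEP, then $(\sum F_n)_p$ can be replaced by $K_p$.
\end{theorem}

From \cite{HOS} we take the idea of applying a Kadec--Pe{\l}czy\'nski alternative to the weak limits of squares of weakly null sequences. The argument there relies on the Haar basis and on Burkholder's inequality. The latter has a noncommutative version, due to Junge and Xu \cite{JX}, but a general von Neumann algebra has no generating filtration of finite dimensional subalgebras. Huang and Zhu \cite{HZ} recently got around this difficulty for single weakly null sequences, by transferring martingale inequalities to subsequences. An embedding theorem, however, requires control of all vectors of $X$ at once.

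We use no martingales. Their role is played by a two-sided estimate for the Taylor remainder of $\|\cdot\|_p^p$ (Lemma \ref{taylor}) and by a replacement argument in the manner of Lindeberg (Lemma \ref{replace}). The embedding is built by a variant of Johnson's blocking technique \cite{Jo}, and is made almost isometric by averaging, as in \cite{KW}.

Section \ref{sec-2} contains the background and the norm inequalities. Theorem \ref{main-1} is proved in Section \ref{sec-3}, which closes with comments on its hypotheses and a dual statement for exponents below $2$. Theorem \ref{main-2} is proved in Section \ref{sec-4}.

Scalars are complex, subspaces are closed, and copies and embeddings are isomorphic ones. The closed unit ball of $X$ is $B_X$. The notation $A\approx B$ means that each of $A$, $B$ is at most a multiple of the other, with a constant depending only on $p$. We always put $r=p/2$ and $r'=p/(p-2)$.

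\section{Preliminaries}\label{sec-2}

\subsection{Noncommutative $L_p$-spaces}\label{sec-21}
For a von Neumann algebra $\N$, let $L_q(\N)$ be the Haagerup $L_q$-space and let $\tr$ be the trace functional on $L_1(\N)$; see \cite{PX}. For semifinite $\N$ these spaces can be identified with the usual tracial ones. We regard $L_q(M_n(\N))$ as the space of $n\times n$ matrices over $L_q(\N)$, with the non-normalized matrix trace. For $1<q<\infty$, the space $L_q(\N)$ is uniformly convex and its dual is $L_{q'}(\N)$. For $p\geq2$ we have Clarkson's inequality (see \cite{FK})
\begin{equation}\label{clarkson}
\Big\|\frac{x+y}2\Big\|_p^p+\Big\|\frac{x-y}2\Big\|_p^p\leq\frac12\big(\|x\|_p^p+\|y\|_p^p\big).
\end{equation}
We also need the Birman--Koplienko--Solomyak inequality (see \cite[Section 2]{Ri}): for positive $u,v\in L_r(\N)$ and $0<\alpha\leq1$,
\begin{equation}\label{bks}
\|(u+v)^\alpha-u^\alpha\|_{r/\alpha}\leq\|v\|_r^\alpha.
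\end{equation}

The following two facts can be found in \cite{Ra}. For $\alpha>0$, the map $u\mapsto u^\alpha$ from $L_q(\N)_+$ to $L_{q/\alpha}(\N)_+$ is norm continuous. For every ultrafilter $\mathcal U$ there is a von Neumann algebra $\N_{\mathcal U}$ such that the ultrapowers $L_q(\N)_{\mathcal U}$, $0<q<\infty$, are isometric to the spaces $L_q(\N_{\mathcal U})$, by maps which respect adjoints, products and powers of positive elements.

Haagerup's reduction theorem \cite[Sections 2 and 3]{HJX} embeds a $\sigma$-finite algebra $\N$ into a larger algebra $\mathcal A$, which contains an increasing sequence of finite algebras $\mathcal A_n$ with faithful normal finite traces. The spaces $L_q(\N)$ and $L_q(\mathcal A_n)$ are subspaces of $L_q(\mathcal A)$, compatibly with adjoints, products, powers and $\tr$. Moreover, $\bigcup_nL_q(\mathcal A_n)$ is dense in $L_q(\mathcal A)$ for $q<\infty$. Any two elements of a space $L_q(\N)$ lie in a $\sigma$-finite corner. Thus the inequalities in Lemmas \ref{taylor} and \ref{positive}(ii) below, whose terms are norm continuous, need only be checked for bounded elements of an algebra with a faithful normal finite trace $\tau$.

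Let $y,z$ be self-adjoint elements of such an algebra. Left multiplication by $z$ and right multiplication by $y$ are commuting self-adjoint operators on $L_2(\tau)$. Their joint spectral measure at the vector $1$ is a positive measure $\nu$ on $\mathbb R^2$. With $x=z-y$, we have, for continuous $f$ and $g$,
\begin{equation}\label{joint}
\begin{split}
\int f(s)g(t)\,d\nu(s,t)&=\tau\big(f(z)g(y)\big),\\
\int f(s)g(t)(s-t)^2\,d\nu(s,t)&=\tau\big(xf(z)xg(y)\big).
\end{split}
\end{equation}

\subsection{Second order estimates for the norm}\label{sec-22}
For self-adjoint $x,y\in L_p(\N)$, set
$$D(y,x)=\|y+x\|_p^p-\|y\|_p^p-p\tr(|y|^{p-2}yx).$$

\begin{lemma}\label{taylor}
There are constants $0<c\leq1\leq C$, depending only on $p$, such that for all self-adjoint $x,y\in L_p(\N)$,
$$c\max\big\{\tr(|y|^{p-2}x^2),\|x\|_p^p\big\}\leq D(y,x)\leq C\big(\tr(|y|^{p-2}x^2)+\|x\|_p^p\big).$$
\end{lemma}

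\begin{proof}
We may assume that $x,y$ are bounded and that $\tr=\tau$ is a finite trace. Put $z=y+x$. For real $s,t$, Taylor's formula gives
$$|s|^p-|t|^p-p|t|^{p-2}t(s-t)=p(p-1)(s-t)^2\int_0^1(1-\theta)|t+\theta(s-t)|^{p-2}d\theta.$$
The integral is continuous in $(s,t)$, homogeneous of degree $p-2$, and positive away from the origin. Hence it is comparable to $|s|^{p-2}+|t|^{p-2}$. Integrating against $\nu$ and using \eqref{joint}, we get
\begin{equation}\label{equiv}
D(y,x)\approx\tau(|y|^{p-2}x^2)+\tau(|z|^{p-2}x^2).
\end{equation}
In particular $D\geq0$. Applying \eqref{clarkson} to $z$ and $y$, we obtain
$$D(y,x)\geq2D(y,x/2)+2^{1-p}\|x\|_p^p\geq2^{1-p}\|x\|_p^p.$$
Together with \eqref{equiv}, this proves the lower estimate.

For the upper estimate we may assume, by homogeneity, that $\||y|^{r-1}x\|_2\leq1$ and $\|x\|_p\leq1$. In view of \eqref{equiv}, it suffices to bound $\||z|^{r-1}x\|_2$ by a constant. Apply the three lines lemma to the function $\zeta\mapsto(|y|+\eta)^{(r-1)\zeta}x$, measured in $L_p$ on the line $\operatorname{Re}\zeta=0$ and in $L_2$ on the line $\operatorname{Re}\zeta=1$. Letting $\eta\downarrow0$, we find that
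\begin{equation}\label{lines}
\||y|^bx\|_{p/(b+1)}\leq1,\qquad 0\leq b\leq r-1.
\end{equation}
Write $r-1=k+\alpha$, where $k\geq0$ is an integer and $0<\alpha\leq1$. The element $z^kx$ is a sum of $2^k$ words of the form
$$\xi=(y^{b_1}x)\cdots(y^{b_l}x),\qquad b_i\geq0,\quad\sum_{i=1}^l(b_i+1)=k+1.$$
Since $b_1+\alpha\leq r-1$, H\"older's inequality and \eqref{lines} give
$$\|\xi\|_{p/(k+1)}\leq1,\qquad\||y|^\alpha\xi\|_2\leq1.$$
We have $z^2\leq2(y^2+x^2)$, and the function $t^\alpha$ is operator monotone. Hence $|z|^{2\alpha}\leq2(|y|^{2\alpha}+h)$, where $h=(y^2+x^2)^\alpha-|y|^{2\alpha}$. By \eqref{bks}, $\|h\|_{r/\alpha}\leq1$. Therefore
$$\||z|^\alpha\xi\|_2^2\leq2\||y|^\alpha\xi\|_2^2+2\|h\|_{r/\alpha}\|\xi\|_{p/(k+1)}^2\leq4.$$
Summing over the words, we conclude that $\||z|^{r-1}x\|_2=\||z|^\alpha z^kx\|_2\leq2^{k+1}$.
\end{proof}

The letters $c$ and $C$ keep this meaning from now on, and $\kappa=C/c$. For self-adjoint $y\in L_p(\N)$ and $u\in L_r(\N)_+$, define
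$$A(y,u)=\begin{pmatrix}y&u^{1/2}\\u^{1/2}&0\end{pmatrix},\qquad\Phi(y,u)=\|A(y,u)\|_p^p.$$
With $A=A(y,u)$, let $\Psi(y,u)\in L_{p'}(\N)$ and $\Omega(y,u)\in L_{r'}(\N)_+$ be the upper left entries of $|A|^{p-2}A$ and $|A|^{p-2}$, respectively. The maps $\Psi$ and $\Omega$ are norm continuous, and
\begin{equation}\label{phi}
\|y\|_p^p\leq\Phi(y,u),\qquad\Phi(0,u)=2\|u\|_r^r,\qquad\Omega(0,u)=u^{r-1}.
\end{equation}
The next lemma allows us to trade an increment of $y$ for an increment of $u$.

\begin{lemma}\label{replace}
Let $x,y\in L_p(\N)$ be self-adjoint and let $u,v\in L_r(\N)_+$. Write $\Psi=\Psi(y,u)$ and $\Omega=\Omega(y,u)$. Then
\begin{enumerate}[{\rm (i)}]
\item $c\tr(\Omega v)\leq\Phi(y,u+v)-\Phi(y,u)\leq C\tr(\Omega v)+2C\|v\|_r^r$;
\item $\Phi(y+x,u)\leq\Phi(y,u+\kappa v)+C\|x\|_p^p+p\tr(\Psi x)+C\tr\big(\Omega(x^2-v)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In $L_p(M_3(\N))$, consider $A'=A(y,u)\oplus0$ and $B=v^{1/2}\otimes(e_{13}+e_{31})$. The third row and column of $|A'|^{p-2}$ and of $|A'|^{p-2}A'$ vanish. Thus
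$$\tr(|A'|^{p-2}A'B)=0,\qquad\tr(|A'|^{p-2}B^2)=\tr(\Omega v),\qquad\|B\|_p^p=2\|v\|_r^r.$$
The column with entries $u^{1/2}$ and $v^{1/2}$ has polar decomposition $U(u+v)^{1/2}$, where $U^*U$ is the support of $u+v$. It follows that
$$A'+B=(1\oplus U)A(y,u+v)(1\oplus U)^*,\qquad\|A'+B\|_p^p=\Phi(y,u+v).$$
Now apply Lemma \ref{taylor} to $D(A',B)$.

(ii) Lemma \ref{taylor}, applied to $D(A(y,u),x\oplus0)$, yields
$$\Phi(y+x,u)\leq\Phi(y,u)+p\tr(\Psi x)+C\tr(\Omega x^2)+C\|x\|_p^p.$$
By (i), $\Phi(y,u)\leq\Phi(y,u+\kappa v)-C\tr(\Omega v)$, and (ii) follows.
\end{proof}

\begin{lemma}\label{positive}
\begin{enumerate}[{\rm (i)}]
\item There is $C'\geq1$, depending only on $p$, such that for all $u,w\in L_{r'}(\N)_+$,
$$\|u+w\|_{r'}^{r'}\leq\|u\|_{r'}^{r'}+C'\tr(u^{r'-1}w)+C'\|w\|_{r'}^{r'}.$$
\item Let $\theta=\min\{r-1,1/(r-1)\}$. If $u,v\in L_r(\N)_+$ have norm at most one, then
$$\tr(uv^{r-1})\leq\big(\tr(u^{r-1}v)\big)^\theta.$$
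\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use \eqref{phi} and Lemma \ref{replace}(i) with $y=0$ and with $2r'$ in place of $p$. For (ii), we may work with a finite trace. For $s,t\geq0$, the product $st^{r-1}$ equals $(s^{r-1}t)^\theta(t^r)^{1-\theta}$ if $r\geq2$, and equals $(s^{r-1}t)^\theta(s^r)^{1-\theta}$ if $r<2$. Integrate against the measure $\nu$ associated with $u$ and $v$ in \eqref{joint}, and apply H\"older's inequality.
\end{proof}

\subsection{Finite rank approximation}\label{sec-23}
Let $X$ be a separable subspace of $L_p(\M)$. We call a Banach space $Z$, containing $X$ isometrically, \emph{admissible} if the inclusion of $X$ into $Z$ is the pointwise limit of a net of finite rank contractions. The space $Z=\ell_\infty$ is always admissible, because it has the metric approximation property. By a theorem of Grothendieck, a reflexive space with the approximation property has the metric approximation property (see \cite[Chapter 5]{Ry}). So $Z=L_p(\M)$ is admissible whenever $X$ or $L_p(\M)$ has the approximation property.

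\begin{lemma}\label{mazur}
Let $Z$ be admissible, let $Y\subset X$ and $G\subset Z^*$ be finite, and let $\eps>0$. There is a finite rank contraction $T:X\to Z$ such that
$$\|Ty-y\|\leq\eps\quad(y\in Y),\qquad\|T^*\varphi-\varphi|_X\|\leq\eps\quad(\varphi\in G).$$
\end{lemma}

\begin{proof}
Let $(T_i)$ be a net as in the definition. Since $X$ is reflexive, $T_i^*\varphi\to\varphi|_X$ weakly in $X^*$. By Mazur's theorem in $Z^Y\times(X^*)^G$, a convex combination of the $T_i$ has the required properties.
\end{proof}

If $\M$ is QWEP, then for every $\eps>0$ each finite dimensional subspace of $L_p(\M)$ is $(1+\eps)$-isomorphic to a subspace of some $S_p^n$ (see \cite{Ju}). Hence, for finite dimensional $F_n\subset L_p(\M)$, the space $(\sum F_n)_p$ is $(1+\eps)$-isomorphic to a subspace of $K_p$. Hyperfinite algebras and free group factors are QWEP, and their $L_p$-spaces have the approximation property (see \cite{JRX} and \cite{JR}).

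\section{Proof of Theorem \ref{main-1}}\label{sec-3}

Fix a separable subspace $X$ of $L_p(\M)$ and put $\N=M_2(\M)$. For $x\in L_p(\M)$, let
$$\tilde x=2^{-1/p}\begin{pmatrix}0&x\\x^*&0\end{pmatrix}.$$
The map $x\mapsto\tilde x$ is a real linear isometry into the self-adjoint part of $L_p(\N)$, and $(\widetilde{\lambda x})^2=|\lambda|^2\tilde x^2$ for $\lambda\in\mathbb C$. Each $w\in L_{r'}(\N)_+$ defines a bounded positive sesquilinear form on $L_p(\M)$, and a seminorm, by
$$\langle x,y\rangle_w=2^{-2/p}\tr\big(w(xy^*\oplus y^*x)\big),\qquad|x|_w^2=\langle x,x\rangle_w=\tr(w\tilde x^2).$$

\begin{definition}\label{def-V}
For $t>0$, let $V_t$ be the set of $v\in L_r(\N)_+$ for which there is a net $(x_i)$ in $tB_X$ such that $x_i\to0$ weakly in $X$ and $\tilde x_i^2\to v$ weakly in $L_r(\N)$. We say that such a net represents $v$. Put $V=\bigcup_{t>0}V_t$.
\end{definition}

The set $V$ is stable under multiplication by positive scalars. The proof splits according to whether the following condition holds:
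\begin{equation}\label{H}
\text{there is }w\in L_{r'}(\N)_+\text{ such that }\|v\|_r\leq\tr(wv)\text{ for all }v\in V.
\end{equation}
We shall often use the fact that a bounded weakly convergent net converges uniformly on norm compact subsets of the dual space.

\begin{lemma}\label{step}
Let $(x_i)\subset tB_X$ represent $v$, let $\eps>0$, and let $\mathcal K$ be a norm compact set of pairs $(y,u)$ with $y=y^*\in L_p(\N)$ and $u\in L_r(\N)_+$. For all sufficiently large $i$,
$$\Phi(y+\widetilde{\lambda x_i},u)\leq\Phi(y,u+\kappa|\lambda|^2v)+Ct^p|\lambda|^p+\eps,\qquad(y,u)\in\mathcal K,\quad|\lambda|\leq1.$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{replace}(ii) to $\widetilde{\lambda x_i}$ and $|\lambda|^2v$. The sets $\Psi(\mathcal K)$ and $\Omega(\mathcal K)$ are compact. Hence the terms $\tr(\Psi\,\widetilde{\lambda x_i})$ and $|\lambda|^2\tr(\Omega(\tilde x_i^2-v))$ tend to zero uniformly in $(y,u)$ and $\lambda$.
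\end{proof}

\begin{lemma}\label{normalize}
Let $t_0=(2\kappa^r+2)^{1/p}$. Every $v\in V$ with $\|v\|_r=1$ belongs to $V_{t_0}$.
\end{lemma}

\begin{proof}
Suppose that $v\in V_t$, and choose an integer $m$ with $Ct^pm^{1-r}\leq1$. Let $W\subset X$ and $W'\subset L_r(\N)$ be convex balanced weak neighbourhoods of zero. We select $x_1,\dots,x_m$ one after another from a net in $tB_X$ representing $v$, and put $z_0=0$ and $z_k=m^{-1/2}(x_1+\dots+x_k)$. We require that
$$x_k\in\tfrac1mW,\qquad\tilde z_k^2-\tilde z_{k-1}^2-\tfrac1mv\in\tfrac1mW',$$
and
$$\Phi\big(\tilde z_k,\tfrac{m-k}m\kappa v\big)\leq\Phi\big(\tilde z_{k-1},\tfrac{m-k+1}m\kappa v\big)+Ct^pm^{-r}+\tfrac1m.$$
The second requirement can be met because left and right multiplication by $\tilde z_{k-1}$ are weakly continuous from $L_p(\N)$ to $L_r(\N)$. The third can be met by Lemma \ref{step}. Summing over $k$ and using \eqref{phi}, we obtain $z_m\in W$, $\tilde z_m^2-v\in W'$ and
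$$\|z_m\|_p^p\leq\Phi(0,\kappa v)+2=t_0^p.$$
As $W$ and $W'$ were arbitrary, $v\in V_{t_0}$.
\end{proof}

\begin{lemma}\label{large}
\begin{enumerate}[{\rm (i)}]
\item If \eqref{H} fails, then $X$ contains a copy of $\ell_p(\ell_2)$ which is complemented in $L_p(\M)$. The isomorphism constant and the norm of the projection are bounded in terms of $p$.
\item If $V\neq\{0\}$, then $X$ contains a copy of $\ell_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For every $w\in L_{r'}(\N)_+$ there is $v(w)\in V$ with $\|v(w)\|_r=1$ and $\tr(w\,v(w))<1$. Direct $L_{r'}(\N)_+$ by its order. If $w\geq nw_0$, then $\tr(w_0\,v(w))<1/n$, so the net $(v(w))$ is weakly null in $L_r(\N)$. By Lemma \ref{positive}(ii), the net of norm one elements $v(w)^{r-1}$ is weakly null in $L_{r'}(\N)$.

Partition $\mathbb N$ into infinite sets $I_j$, $j\geq1$, with $\min I_1<\min I_2<\cdots$, and define $j(k)$ by $k\in I_{j(k)}$. We realize $\ell_p(\ell_2)$ as the space of scalar sequences $a=(a_k)_{k\geq1}$ with
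$$\|a\|^p=\sum_{j\geq1}\beta_j^r<\infty,\qquad\text{where }\beta_j=\sum_{k\in I_j}|a_k|^2.$$
We shall construct norm one elements $v_j\in V$ and vectors $x_k\in t_0B_X$. Put $w_j=v_j^{r-1}$, so that $\tr(w_jv_j)=1$. For $\|a\|\leq1$, put $s_0=0$, $u_0=0$ and
$$s_k=\sum_{l\leq k}a_lx_l,\qquad u_k=\kappa\sum_{j:\,\min I_j\leq k}\Big(\sum_{l\in I_j,\,l>k}|a_l|^2\Big)v_j.$$
For fixed $k$, these elements stay in bounded subsets of finite dimensional spaces as $a$ varies.

Consider step $k$, and let $j=j(k)$. If $k=\min I_j$, we first take $v_j$ far enough along the net $(v(w))$ that, whenever $\|a\|\leq1$ and $0\leq\gamma_i\leq1$,
\begin{align}
\Phi(\tilde s_{k-1},u_{k-1}+\kappa\beta_jv_j)&\leq\Phi(\tilde s_{k-1},u_{k-1})+2C\kappa^r\beta_j^r+2^{-j},\label{A}\\
\Big\|\sum_{i\leq j}\gamma_iw_i\Big\|_{r'}^{r'}&\leq\Big\|\sum_{i<j}\gamma_iw_i\Big\|_{r'}^{r'}+C'\gamma_j^{r'}+2^{-j}.\label{B}
\end{align}
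This is possible by Lemmas \ref{replace}(i) and \ref{positive}(i) and compactness. If $k>\min I_j$, then $v_j$ has been chosen earlier.

In both cases, Lemma \ref{normalize} provides a net in $t_0B_X$ representing $v_j$. We take $x_k$ far enough along this net that, whenever $\|a\|\leq1$,
\begin{equation}\label{Cc}
\Phi(\tilde s_k,u_k)\leq\Phi(\tilde s_{k-1},u_k+\kappa|a_k|^2v_j)+Ct_0^p|a_k|^p+2^{-k},
\end{equation}
and also
\begin{equation}\label{Dd}
\big|\langle x_k,x_k\rangle_{w_j}-1\big|+\sum_{l<k}\Big(\big|\langle x_k,x_l\rangle_{w_{j(l)}}\big|+\big|\langle x_l,x_k\rangle_{w_j}\big|\Big)\leq2^{-k-1}.
\end{equation}
Here \eqref{Cc} comes from Lemma \ref{step}, and \eqref{Dd} from Definition \ref{def-V}. This finishes the construction.

The element $u_k+\kappa|a_k|^2v_j$ equals $u_{k-1}+\kappa\beta_jv_j$ if $k=\min I_j$, and equals $u_{k-1}$ otherwise. So \eqref{A} and \eqref{Cc} telescope. Since $\sum_k|a_k|^p\leq\sum_j\beta_j^r\leq1$, we get
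$$\|s_k\|_p^p\leq\Phi(\tilde s_k,u_k)\leq2C\kappa^r+Ct_0^p+2.$$
Thus $Ua=\sum_ka_kx_k$ defines a bounded operator $U:\ell_p(\ell_2)\to X$.

For $x\in L_p(\M)$, set $Px=(\langle x,x_k\rangle_{w_{j(k)}})_{k\geq1}$. By \eqref{Dd},
\begin{equation}\label{gram}
\sum_{k,l\geq1}\big|\langle x_l,x_k\rangle_{w_{j(k)}}-\delta_{kl}\big|\leq\frac12.
\end{equation}
In particular, the Gram matrix of $(x_k)_{k\in I_j}$ for the form $\langle\cdot,\cdot\rangle_{w_j}$ has norm at most $2$. Consequently,
$$\sum_{k\in I_j}|\langle x,x_k\rangle_{w_j}|^2\leq2\tr(w_j\tilde x^2).$$
By \eqref{B}, we have $\|\sum_j\gamma_jw_j\|_{r'}\leq(C'+1)^{1/r'}$ for every finitely supported $\gamma\geq0$ in the unit ball of $\ell_{r'}$. Taking the supremum over such $\gamma$, we obtain
$$\|Px\|^2\leq2\sup_\gamma\tr\Big(\sum_j\gamma_jw_j\tilde x^2\Big)\leq2(C'+1)^{1/r'}\|x\|_p^2.$$
So $P:L_p(\M)\to\ell_p(\ell_2)$ is bounded, and \eqref{gram} gives $\|PU-\mathrm{id}\|\leq1/2$. Hence $U$ is an embedding and $U(PU)^{-1}P$ is a projection onto its range.

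(ii) Run the same construction with the single set $I_1=\mathbb N$ and any $v_1\in V$ of norm one. For $j=1$, the inequalities \eqref{A} and \eqref{B} hold automatically.
\end{proof}

We turn to the case in which \eqref{H} holds.

\begin{lemma}\label{far}
Suppose that $w$ satisfies \eqref{H}. For every $y\in B_X$ and $\eps>0$ there is a weak neighbourhood $W$ of zero in $X$ such that, for all $d\in W\cap2B_X$,
\begin{gather}
c\|d\|^p-\eps\leq\|y+d\|^p-\|y\|^p\leq C\big(|d|_w^2+\|d\|^p\big)+\eps,\label{far-1}\\
|d|_w^2\leq|y+d|_w^2-|y|_w^2+\eps.\label{far-2}
\end{gather}
\end{lemma}

\begin{proof}
Otherwise there is a weakly null net $(d_i)$ in $2B_X$, each term of which violates one of these inequalities. Since $L_r(\N)$ is reflexive, we may assume that $\tilde d_i^2$ converges weakly to some $v$. Then $v\in V$, and so
$$\lim_i\tr(|\tilde y|^{p-2}\tilde d_i^2)=\tr(|\tilde y|^{p-2}v)\leq\|v\|_r\leq\tr(wv)=\lim_i|d_i|_w^2.$$
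Moreover, $\tr(|\tilde y|^{p-2}\tilde y\tilde d_i)\to0$ and $\langle d_i,y\rangle_w\to0$. By Lemma \ref{taylor}, both \eqref{far-1} and \eqref{far-2} hold for large $i$, which is a contradiction.
\end{proof}

\begin{lemma}\label{small}
Suppose that \eqref{H} holds, and let $Z$ be admissible. Then $X$ embeds into $(\sum F_k)_p\oplus\ell_2$ for some finite dimensional subspaces $F_k$ of $Z$.
\end{lemma}

\begin{proof}
Fix $w$ as in \eqref{H}, a dense sequence $(f_j)_{j\geq1}$ in $X^*$, and a number $0<\delta<1$. Put $\eps_k=2^{-k}\delta$ and $T_0=0$. For $k\geq1$ we construct finite sets $Y_k\subset B_X$ and finite rank contractions $T_k:X\to Z$.

At step $k$, choose for each $y\in B_X$ a functional $\varphi_{k,y}\in B_{Z^*}$ with
$$\varphi_{k,y}(y-T_{k-1}y)=\|y-T_{k-1}y\|.$$
Choose also a weakly open, convex, balanced neighbourhood $W_k(y)$ of zero in $X$ such that
\begin{enumerate}[{\rm (a)}]
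\item \eqref{far-1} and \eqref{far-2} hold with $\eps=\eps_k$ for all $d\in2W_k(y)\cap2B_X$;
\item $W_k(y)\subset W_j(y')$ for all $1\leq j<k$ and $y'\in Y_j$;
\item for $d\in W_k(y)$, the numbers $\|T_{k-1}d\|$, $|\varphi_{k,y}(d)|$ and $|f_1(d)|,\dots,|f_k(d)|$ are at most $\eps_k$.
\end{enumerate}
By weak compactness, there is a finite set $Y_k\subset B_X$ such that the sets $y+W_k(y)$, $y\in Y_k$, cover $B_X$. Lemma \ref{mazur} then gives $T_k$ with
\begin{equation}\label{Tk}
\|T_ky-y\|\leq\eps_k,\qquad\|T_k^*\varphi_{k,y}-\varphi_{k,y}|_X\|\leq\eps_k,\qquad y\in Y_k.
\end{equation}
Set $\Delta_k=T_k-T_{k-1}$ and $F_k=\Delta_k(X)$.

Let $x\in X$ have norm one. Pick $y_k\in Y_k$ with $x-y_k\in W_k(y_k)$, and put $y_0=0$ and $d_k=y_k-y_{k-1}$. By (c), $y_k\to x$ weakly. Since $\|y_k\|\leq1$ and $X$ is uniformly convex, $y_k\to x$ in norm. By (b),
\begin{equation}\label{later}
y_l-y_k=(x-y_k)-(x-y_l)\in2W_k(y_k)\cap2B_X,\qquad1\leq k<l.
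\end{equation}
Thus \eqref{far-1} and \eqref{far-2} hold for $y=y_k$, $d=d_{k+1}$ and $\eps=\eps_k$. For $y=y_0$ they hold trivially with $\eps=0$. Write
$$\sigma=\Big(\sum_{k\geq1}\|d_k\|^p\Big)^{1/p},\qquad\rho=\Big(\sum_{k\geq1}\|\Delta_kx\|^p\Big)^{1/p}.$$
Summation over $k$ gives $\sum_k|d_k|_w^2\leq|x|_w^2+\delta$ and
\begin{equation}\label{sum}
c\sigma^p\leq1+\delta,\qquad1\leq C\big(|x|_w^2+\sigma^p\big)+(C+1)\delta.
\end{equation}

It remains to compare $\sigma$ with $\rho$. For $k\geq1$, (c) and \eqref{Tk} imply that
\begin{equation}\label{E1}
\begin{split}
\|T_kx-y_k\|&\leq\|T_k(x-y_{k+1})\|+\|T_kd_{k+1}\|+\|T_ky_k-y_k\|\\
&\leq\|d_{k+1}\|+2\eps_k.
\end{split}
\end{equation}
Since $\Delta_kx=d_k+(T_kx-y_k)-(T_{k-1}x-y_{k-1})$, it follows that
\begin{equation}\label{up}
\rho\leq3\sigma+4\delta.
\end{equation}
For the converse, let $\varphi=\varphi_{k,y_k}$. By (c) and \eqref{Tk},
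$$|\varphi(y_k)-\varphi(T_kx)|\leq2\eps_k,\qquad\|T_{k-1}y_k-T_{k-1}x\|\leq\eps_k.$$
Therefore
$$\|y_k-T_{k-1}x\|\leq\varphi(y_k-T_{k-1}y_k)+\eps_k\leq\|\Delta_kx\|+4\eps_k.$$
We have $d_1=y_1-T_0x$ and, for $k\geq2$,
$$d_k=(y_k-T_{k-1}x)+\Delta_{k-1}x-(y_{k-1}-T_{k-2}x).$$
Hence
\begin{equation}\label{down}
\sigma\leq3\rho+8\delta.
\end{equation}

If $\delta$ is small enough in terms of $p$, then \eqref{sum}, \eqref{up} and \eqref{down} show that $\rho+|x|_w$ is bounded above and away from zero on the unit sphere of $X$. Let $H$ be the separable Hilbert space obtained from $(X,|\cdot|_w)$ by factoring out the null space and completing. The linear map $x\mapsto((\Delta_kx)_{k\geq1},x)$ embeds $X$ into $(\sum F_k)_p\oplus H$.
\end{proof}

The last lemma shows that the two outcomes exclude each other; compare \cite{HOS} for the case of $\ell_p\oplus\ell_2$.

\begin{lemma}\label{exclusive}
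If the spaces $F_n$ are finite dimensional, then no subspace of $(\sum F_n)_p\oplus\ell_2$ admits a bounded operator onto $\ell_p(\ell_2)$.
\end{lemma}

\begin{proof}
Give the direct sum the sum norm. Suppose that $Q$ is a contraction from a subspace onto $\ell_p(\ell_2)$, and choose $b$ such that every vector $e$ has a preimage of norm at most $b\|e\|$. Let $(e_{jn})_{n\geq1}$ be the unit vector basis of the $j$-th copy of $\ell_2$.

Fix $m$. For $\omega\in\{-1,1\}^m$ and $n\geq1$, let $y_n^\omega$ be a preimage of $\sum_{j\leq m}\omega_je_{jn}$ of norm at most $bm^{1/p}$. Along a subsequence of indices $n$, each of these $2^m$ sequences converges weakly to an element of $\ker Q$. After subtracting the limits, we may assume that they are weakly null and bounded by $2bm^{1/p}$. Put
$$y_{jn}=2^{-m}\sum_\omega\omega_jy_n^\omega,$$
so that $Qy_{jn}=e_{jn}$, and let $h_{jn}$ be the $\ell_2$-component of $y_{jn}$. Bessel's inequality gives $\sum_{j\leq m}\|h_{jn}\|^2\leq4b^2m^{2/p}$. Hence there is $j$ such that $\|h_{jn}\|\leq2bm^{1/p-1/2}$ for infinitely many $n$.

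The vectors $y_{jn}$ are weakly null in $n$. By a gliding hump argument, for every $N$ we can choose $N$ of these indices such that the sum of the corresponding $y_{jn}$ has norm at most
$$2bm^{1/p}N^{1/p}+2bm^{1/p-1/2}N^{1/2}+1.$$
The image of this sum under $Q$ has norm $N^{1/2}$. Letting $N\to\infty$, we get $1\leq2bm^{1/p-1/2}$, which is false for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
The implications ${\rm (i)}\Rightarrow{\rm (ii)}$ and ${\rm (iii)}\Rightarrow{\rm (iv)}$ are trivial. Condition (iv) passes to subspaces of $X$, so ${\rm (iv)}\Rightarrow{\rm (i)}$ follows from Lemma \ref{exclusive}.

Assume (ii). By Lemma \ref{large}(i), condition \eqref{H} holds, and Lemma \ref{small} with $Z=\ell_\infty$ gives (iii). If $X$ or $L_p(\M)$ has the approximation property, we take $Z=L_p(\M)$ instead. If $\M$ is also QWEP, then $(\sum F_n)_p$ embeds into $K_p$ by Subsection \ref{sec-23}. Conversely, an embedding into $K_p\oplus\ell_2$ is a special case of (iii).
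\end{proof}

We add a few comments on the statement. For the hyperfinite $\mathrm{II}_1$ factor $\mathcal R$, the space $K_p\oplus\ell_2$ is the optimal target. Indeed, it embeds into $L_p(\mathcal R)$, by placing the matrix algebras and a Rademacher sequence in mutually orthogonal corners, and it contains no copy of $\ell_p(\ell_2)$ by Lemma \ref{exclusive}. It cannot be replaced by $\ell_p\oplus\ell_2$, since $K_p$ does not embed into a commutative $L_p$-space (see \cite{Mc}).

Two points are not settled here. We do not know whether the approximation hypothesis can be removed from the assertions about $K_p$. Also, our copy of $\ell_p(\ell_2)$ has an isomorphism constant depending on $p$, whereas in the commutative case \cite{HOS} provides almost isometric copies.

By duality, Theorem \ref{main-1} describes small quotients for exponents below $2$.

\begin{corollary}
Let $1<q<2$, and let $\M$ be a hyperfinite von Neumann algebra or a free group factor. For a separable quotient $Y$ of $L_q(\M)$, exactly one of the following holds: $Y$ is isomorphic to a quotient of $K_q\oplus\ell_2$, or $Y$ contains a complemented copy of $\ell_q(\ell_2)$.
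\end{corollary}

\begin{proof}
Apply Theorem \ref{main-1} to the separable subspace $Y^*$ of $L_{q'}(\M)$ and take adjoints.
\end{proof}

\section{Proof of Theorem \ref{main-2}}\label{sec-4}

We keep the notation of Section \ref{sec-3}. When $V=\{0\}$, the estimate \eqref{far-1} improves to an asymptotic equality. This is property $(m_p)$ of Kalton and Werner \cite{KW}. We obtain it from disjointness in an ultrapower, a technique used in \cite{RX}.

\begin{lemma}\label{mp}
Suppose that $V=\{0\}$. For every $y\in B_X$ and $\eps>0$ there is a weak neighbourhood $W$ of zero in $X$ such that
\begin{equation}\label{far-3}
\big|\|y+d\|^p-\|y\|^p-\|d\|^p\big|\leq\eps,\qquad d\in W\cap2B_X.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there is a weakly null net $(d_i)$ in $2B_X$, all of whose terms violate the inequality. Every weak cluster point of $(\tilde d_i^2)$ belongs to $V$. Hence $\tilde d_i^2\to0$ weakly, and
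$$\||\tilde y|^{r-1}\tilde d_i\|_2^2=\tr(|\tilde y|^{p-2}\tilde d_i^2)\to0.$$
Let $\mathcal U$ be an ultrafilter containing the tails of the net. Denote by $\mathbf y$ and $\mathbf d$ the self-adjoint elements of $L_p(\N_{\mathcal U})$ given by the constant family $(\tilde y)$ and by $(\tilde d_i)$. Then $|\mathbf y|^{r-1}\mathbf d=0$, so $\mathbf y$ and $\mathbf d$ have orthogonal supports. It follows that
$$\lim_{\mathcal U}\|y+d_i\|^p=\|\mathbf y+\mathbf d\|_p^p=\|\mathbf y\|_p^p+\|\mathbf d\|_p^p=\|y\|^p+\lim_{\mathcal U}\|d_i\|^p,$$
contrary to the choice of the net.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
Every normalized weakly null sequence in $(\sum F_n)_p$ has a subsequence equivalent to the unit vector basis of $\ell_p$. This gives ${\rm (ii)}\Rightarrow{\rm (i)}$.

Assume (i). By Lemma \ref{large}(ii), $V=\{0\}$, so \eqref{H} holds with $w=0$. Let $Z$ be admissible and let $0<\delta<1$. Carry out the construction in the proof of Lemma \ref{small}, requiring in (a) that the inequality \eqref{far-3} also hold with $\eps=\eps_k$. Lemma \ref{mp} allows this. Put $T_k=0$ for $k\leq0$. For an integer $m\geq1$, define
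$$J_mx=m^{-1/p}\big(T_kx-T_{k-m}x\big)_{k\geq1},\qquad x\in X.$$
The $k$-th coordinate of $J_m$ takes values in a finite dimensional subspace $F_k$ of $Z$.

Let $\|x\|=1$. Choose $(y_k)_{k\geq1}$ as in the proof of Lemma \ref{small}, and put $y_k=0$ for $k\leq0$. By \eqref{later} and \eqref{far-3}, for $k>m$,
$$\big|\|y_k-y_{k-m}\|^p-\big(\|y_k\|^p-\|y_{k-m}\|^p\big)\big|\leq\eps_{k-m},$$
and the left side vanishes for $k\leq m$. Since $\|y_k\|\to1$, summation gives
\begin{equation}\label{average}
\Big|\sum_{k\geq1}\|y_k-y_{k-m}\|^p-m\Big|\leq\delta.
\end{equation}
The case $m=1$ of \eqref{average}, combined with \eqref{E1}, shows that
$$\Big(\sum_{k\geq1}\|T_kx-y_k\|^p\Big)^{1/p}\leq(1+\delta)^{1/p}+2\delta\leq4.$$
By the triangle inequality and \eqref{average},
$$(1-1/m)^{1/p}-8m^{-1/p}\leq\|J_mx\|\leq(1+1/m)^{1/p}+8m^{-1/p}.$$
For large $m$, therefore, $J_m$ is a $(1+\eps)$-isomorphism of $X$ onto a subspace of $(\sum F_k)_p$.

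The choice $Z=\ell_\infty$ proves (ii). Under the approximation hypothesis we take $Z=L_p(\M)$, and the assertion about $K_p$ then follows from Subsection \ref{sec-23}.
\end{proof}

\end{document}
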